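# A short proof of the Betti number formula for real toric manifolds over graph cubeahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Park, H. Park and S. Park expressed the Betti numbers of the real toric manifold over a graph cubeahedron in terms of the $b$-numbers of induced subgraphs. We prove their theorem for all graphs directly from the cellular chain complex, by one induction that deletes a vertex. No shellability, poset topology or duality theorem is needed. The same induction gives the Choi–Park theorem for graph associahedra.

## 1. Introduction

Let $G$ be a finite simple graph with vertex set $V$. Write $G[S]$ for the subgraph induced by $S\subseteq V$, and $\kappa(G)$ for the number of components. Call $G$ *odd* if every component has odd order, and *even* if every component has even order. The *$b$-number* is determined by three rules:

$$
b(\emptyset)=1,\qquad b(G)=0\ \text{ if $G$ is not odd},\qquad \sum_{S\subseteq V}b(G[S])=0\ \text{ if $G$ is nonempty and odd}.
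\tag{1}
$$

The *$a$-number* is determined by the same rules with "even" in place of "odd".

Let $X^{\mathbb R}(\square_G)$ be the real toric manifold over the graph cubeahedron of $G$, described in Section 2. The main theorem of [PPP] is the following.

**Theorem 1 (Park–Park–Park).** *For every graph $G$ and every $i\ge 0$,*

$$
\beta^i\bigl(X^{\mathbb R}(\square_G)\bigr)=\sum_{\substack{S\subseteq V\\ |S|+\kappa(G[S])=2i}}|b(G[S])|.
$$

### Previous work

The only earlier proof I know is that of [PPP]. It builds on Choi and Park's treatment of graph associahedra [CP]. It starts from the Suciu–Trevisan formula [ST] and then uses:

1. two homotopy lemmas that remove stars from complexes of odd tubes;
2. Alexander duality, to pass to the complex of even tubes;
3. the comparison in [CP] of that complex with the order complex of the poset of even induced subgraphs;
4. the shellability of this poset, proved in [CP] using a criterion of Björner [B];
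5. an identity between $a$- and $b$-numbers, proved by a second Alexander duality and Hall's theorem on Möbius functions.

Related work also passes through posets. Rains [R] expresses the homology of real De Concini–Procesi models, modulo 2-torsion, in terms of poset cohomology. Choi and Yoon treat chordal nestohedra by EL-shellability [CY1]. Their recent monotonicity and extremal theorems for $a$-numbers [CY2, CY3] quote the Betti number formula of [CP].

### What is new

The contribution is the proof. We filter the complex of even tubings according to which vertices may be left uncovered. Each quotient is a complex of the same kind on a graph with one vertex fewer. Depending on a parity, either the bottom or the top of the filtration is acyclic. The resulting induction, Lemma 2, replaces items 1–4. An interchange of two finite sums replaces item 5.

We take from the literature only the description of the manifold: the faces of the polytope and the standard gluing construction. The homological tools are cellular homology, the long exact sequence and the Künneth formula.

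The splitting by characters in Section 2 is a form of the Suciu–Trevisan formula, and we include its proof. Carrying an initial segment of an ordering through an induction is in the spirit of recursive atom orderings [BW], though no result about them is used.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 derives the Choi–Park theorem and the line graph theorem of [PPP].

## 2. The cellular chain complex

Coefficients are in $\mathbb Q$, and *acyclic* means that all homology vanishes. We identify the components of a graph with their vertex sets.

A *tube* is a nonempty set $I\subseteq V$ such that $G[I]$ is connected. Whole components are allowed. Two tubes are *compatible* if one contains the other, or if they are disjoint and no edge joins them. A *tubing* is a possibly empty set $\tau$ of pairwise compatible tubes. It *covers* a set $U$ if $U\subseteq\bigcup\tau$.

**The polytope.** The graph cubeahedron $\square_G\subset\mathbb R^V$ is a simple polytope obtained by truncating a cube. For each tube $I$ it has a facet $F_I$ with outward normal $e_I=\sum_{v\in I}e_v$. For each $v\in V$ it has a facet $F_{\bar v}$ with outward normal $-e_v$. By [DHV], its nonempty faces correspond bijectively to the pairs $(W,\tau)$, where $W\subseteq V$ and $\tau$ is a tubing of $G[W]$. The face

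$$
F(W,\tau)=\bigcap_{I\in\tau}F_I\ \cap\ \bigcap_{v\notin W}F_{\bar v}
$$

has dimension $|W|-|\tau|$. Its facets arise by adding a tube to $\tau$ or by deleting an uncovered vertex from $W$.

To fix signs, order the facets of $\square_G$ linearly, with the $F_I$ first. Orient each face so that the outward normals of the facets containing it, in decreasing order, followed by an oriented basis of the face, form a positive basis of $\mathbb R^V$. Adding a tube $I$ to $\tau$ then has incidence number

$$
\varepsilon(I,\tau)=(-1)^{\#\{J\in\tau\,:\,J<I\}},
$$

which does not depend on $W$.

**The manifold.** Let $\Gamma=(\mathbb Z/2)^V$. For a face $F$, let $\Gamma_F\le\Gamma$ be generated by the normals, reduced mod 2, of the facets containing $F$. The standard model of a real toric manifold [DJ] is

$$
X^{\mathbb R}(\square_G)=(\square_G\times\Gamma)/\!\sim,
$$

where $(x,g)\sim(x,h)$ if $x$ is in the relative interior of $F$ and $g-h\in\Gamma_F$. It has one cell $(F,g)$ for each face $F$ and each coset $g+\Gamma_F$. We orient this cell like $F$.

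**The splitting.** The characters of $\Gamma$ are $\chi_S(g)=(-1)^{\sum_{v\in S}g_v}$ for $S\subseteq V$. Put

$$
[F]_S=\sum_{g\in\Gamma}\chi_S(g)\,(F,g).
$$

This chain is nonzero exactly when $\chi_S$ is trivial on $\Gamma_F$. The nonzero $[F]_S$ form a basis of the cellular chains, because the characters of $\Gamma/\Gamma_F$ form a basis of the functions on that group. Moreover $\partial[F]_S=\sum_{F'}[F:F']\,[F']_S$, where $[F:F']$ is the incidence number in the polytope. Hence

$$
C_*\bigl(X^{\mathbb R}(\square_G)\bigr)=\bigoplus_{S\subseteq V}D_S,
\tag{2}
$$

where the subcomplex $D_S$ has one basis element $[F(W,\tau)]_S$ for each pair $(W,\tau)$ such that

$$
S\subseteq W\qquad\text{and}\qquad |I\cap S|\text{ is even for all }I\in\tau .
$$

## 3. The deletion lemma

Fix $S\subseteq V$. The *weight* of $U\subseteq V$ is $w(U)=|U\cap S|$. Call a tubing *even* if all its tubes have even weight. The union of a tubing is the disjoint union of its maximal tubes, so

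$$
\text{the union of an even tubing has even weight.}
\tag{3}
$$

For $A\subseteq W\subseteq V$, let $C(W,A)$ be the vector space with basis

$$
\{\text{even tubings of }G[W]\text{ that cover }W\setminus A\}.
$$

Thus $A$ is the set of vertices that may be left uncovered. Give $\tau$ degree $|W|-|\tau|$, and put

$$
\partial\tau=\sum_I\varepsilon(I,\tau)\,(\tau\cup\{I\}),
$$

summed over the $I\notin\tau$ for which $\tau\cup\{I\}$ is an even tubing of $G[W]$. Up to regrading, $C(W,W)$ is the augmented cochain complex of the simplicial complex of even tubings of $G[W]$. Each $C(W,A)$ is a subcomplex of it, since adding a tube uncovers nothing.

We need three observations. Write $W-v$ for $W\setminus\{v\}$, and $[1]$ for raising all degrees by one.

**(a)** *If $v\in W\setminus A$, then $C(W,A\cup\{v\})/C(W,A)=C(W-v,A)[1]$.*

The quotient is spanned by the even tubings that cover $(W-v)\setminus A$ and do not cover $v$. These are exactly the basis elements of $C(W-v,A)$, and the differentials agree.

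**(b)** *If $w(W)$ is odd, then $C(W,\emptyset)=0$.*

This is (3).

**(c)** *If $w(W)$ is even and $K$ is a component of $G[W]$, then $C(W,K)$ is acyclic.*

Suppose $w(K)$ is odd. In any basis element, the tubes outside $K$ would have union $W\setminus K$, which has odd weight. So $C(W,K)=0$ by (3).

Suppose $w(K)$ is even. The tube $K$ is compatible with every tube in $W$, and adding or removing it does not affect whether $W\setminus K$ is covered. So the usual contraction of a cone applies: put $h(\tau)=\varepsilon(K,\tau)(\tau\setminus\{K\})$ if $K\in\tau$, and $h(\tau)=0$ otherwise. Then $\partial h+h\partial=\mathrm{id}$.

Recall from the long exact sequence that if a finitely filtered complex has $H_i\ne0$, then so does one of its successive quotients.

**Lemma 2.** *Let $A\subseteq W$ be empty or a tube. If $H_i(C(W,A))\neq0$, then $A\subseteq S$ and $i=\lceil w(W)/2\rceil$.*

*Proof.* We use induction on $|W|$. If $W=\emptyset$, the complex is $\mathbb Q$ in degree $0$.

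Otherwise, let $K$ be a component of $G[W]$ containing $A$. List its vertices as $v_1,\dots,v_m$ so that every nonempty initial segment $A_j=\{v_1,\dots,v_j\}$ is a tube, and $A=A_p$ for $p=|A|$. To do so, add one neighbouring vertex at a time, first within $A$ and then within $K$. We may start at any vertex of $A$. **If $A\not\subseteq S$, we choose $v_1\in A\setminus S$.**

By (a), the filtration

$$
C(W,\emptyset)=C(W,A_0)\subseteq C(W,A_1)\subseteq\dots\subseteq C(W,A_m)=C(W,K)
$$

has successive quotients $Q_j[1]$, where $Q_j=C(W-v_j,A_{j-1})$. The induction hypothesis applies to every $Q_j$. Assume that $H_i(C(W,A))\ne0$.

*Case 1: $w(W)$ is even.* The top of the filtration is acyclic by (c), so

$$
H_{i+1}\bigl(C(W,K)/C(W,A)\bigr)\cong H_i(C(W,A))\neq0 .
$$

Hence $H_i(Q_j)\ne0$ for some $j>p$. By induction, $A\subseteq A_{j-1}\subseteq S$ and $i=\lceil w(W-v_j)/2\rceil$. Since $w(W-v_j)$ is $w(W)$ or $w(W)-1$, this gives $i=w(W)/2$.

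*Case 2: $w(W)$ is odd.* The bottom of the filtration is zero by (b), so $H_{i-1}(Q_j)\ne0$ for some $j\le p$. If $j>1$, then $v_1\in A_{j-1}\subseteq S$ by induction. If $j=1$, then $C(W-v_1,\emptyset)\ne0$, so $w(W-v_1)$ is even by (b), and again $v_1\in S$.

By the choice of $v_1$, it follows that $A\subseteq S$. In particular $v_j\in S$, and induction gives $i-1=(w(W)-1)/2$. ∎

## 4. Proof of Theorem 1

**Step 1: $D_S$ has the same homology as $C(S,S)$.** The differential of $D_S$ either adds a tube or deletes a vertex from $W$. So $D_S$ is filtered by $|W|$. The lowest term is $C(S,S)$, and the other successive quotients are direct sums of complexes $C(W,W)$ with $W\supsetneq S$.

The simplicial complex of even tubings of $G[W]$ is the join of those of its components. By the Künneth formula,

$$
H_*(C(W,W))\cong\bigotimes_{K\text{ a component of }G[W]}H_*(C(K,K)).
\tag{4}
$$

If $W\supsetneq S$, some component $K$ is not contained in $S$, and its factor vanishes by Lemma 2. Therefore $H_*(D_S)\cong H_*(C(S,S))$.

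**Step 2: this homology lies in one degree.** Apply (4) with $W=S$, where weight equals cardinality. If $G[S]$ has a component $K$ of even order, then $C(K,K)$ is acyclic by (c), and so is $C(S,S)$. If $G[S]$ is odd, Lemma 2 shows that the homology is concentrated in degree

$$
\sum_K\frac{|K|+1}{2}=\frac{|S|+\kappa(G[S])}{2}.
$$

**Step 3: its Euler characteristic is $b(G[S])$.** For a graph $H$ with vertex set $U$, let $\mathcal E(H)$ be the set of its tubings in which every tube has even cardinality. Put

$$
e(H)=\sum_{\tau\in\mathcal E(H)}(-1)^{|U|-|\tau|}.
$$

The Euler characteristic of $C(S,S)$ is $e(G[S])$. We check that $e$ satisfies the three rules (1).

Clearly $e(\emptyset)=1$. Step 2, applied with $G=H$ and $S=U$, gives $e(H)=0$ if $H$ is not odd. Finally,

$$
\sum_{T\subseteq U}e(H[T])
=\sum_{\tau\in\mathcal E(H)}\ \sum_{T:\ \bigcup\tau\subseteq T\subseteq U}(-1)^{|T|-|\tau|}
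=\sum_{\substack{\tau\in\mathcal E(H)\\ \bigcup\tau=U}}(-1)^{|U|-|\tau|}.
\tag{5}
$$

By (3), no tubing in $\mathcal E(H)$ covers a component of odd order. So the last sum is empty when $H$ is nonempty and odd. Hence $e=b$.

Thus $H_*(D_S)$ has dimension $|b(G[S])|$, and when nonzero it lies in degree $(|S|+\kappa(G[S]))/2$. Summing over $S$ in (2) proves Theorem 1. ∎

**Remark.** Sections 3 and 4 compute the homology of $D_S$ over any field, and (2) holds whenever the characteristic is not 2. So Theorem 1 holds for Betti numbers over every such field. The proof also determines the sign of the $b$-number of an odd graph:

$$
b(H)=(-1)^{(|V(H)|+\kappa(H))/2}\,|b(H)|.
\tag{6}
$$

## 5. Two companion theorems

Let $\triangle_G$ be the graph associahedron [CD]. For disconnected $G$ it is the product over the components, as in [CP, PPP].

**Corollary 3 (Choi–Park [CP]).** *For every graph $G$ and every $i\geq 0$,*

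$$
\beta^i\bigl(X^{\mathbb R}(\triangle_G)\bigr)=\sum_{S\subseteq V,\ |S|=2i}|a(G[S])|.
$$

*Proof.* Consider the face $\bigcap_K F_K$ of $\square_G$, where $K$ runs over the components of $G$. Its normal fan lies in the quotient of $\mathbb R^V$ by the vectors $e_K$, and its cones are spanned by the images of $\{e_I:I\in\tau\}$ for tubings $\tau$. This is the fan of $\triangle_G$. So $X^{\mathbb R}(\triangle_G)$ is the part of $X^{\mathbb R}(\square_G)$ lying over this face.

A tubing covers a component exactly when it contains that component as a tube. Hence the $S$-summand of the cellular chain complex of $X^{\mathbb R}(\triangle_G)$ is $C(V,\emptyset)$. By (b) and Lemma 2, its homology can be nonzero only in degree $|S|/2$.

If $v\in W\setminus S$, then $C(W,\{v\})$ is acyclic by Lemma 2. So (a) gives $H_*(C(W,\emptyset))\cong H_*(C(W-v,\emptyset))$. Deleting the vertices outside $S$ one at a time, we get

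$$
H_*(C(V,\emptyset))\cong H_*(C(S,\emptyset)).
$$

The Euler characteristic of $C(S,\emptyset)$ is $f(G[S])$, where $f(H)$ denotes the right side of (5). It remains to show that $f=a$. We have $f(\emptyset)=1$, and $f(H)=0$ if $H$ is not even. Grouping the tubings in $\mathcal E(H)$ by their union, which has even cardinality, gives

$$
\sum_{T\subseteq U}f(H[T])=\sum_{\tau\in\mathcal E(H)}(-1)^{|\tau|}=(-1)^{|U|}\,b(H).
\tag{7}
$$

This vanishes when $H$ is nonempty and even, so $f=a$. ∎

Equations (5) and (7) now become the two identities of [PPP] relating the invariants:

$$
a(G)=\sum_{S\subseteq V}b(G[S]),\qquad b(G)=(-1)^{|V|}\sum_{S\subseteq V}a(G[S]).
$$

For completeness we also deduce the line graph theorem. The deduction is essentially that of [PPP].

**Corollary 4 (Park–Park–Park).** *If $G$ is a forest with line graph $L$, then $X^{\mathbb R}(\triangle_G)$ and $X^{\mathbb R}(\square_L)$ have the same Betti numbers.*

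*Proof.* For a set $E$ of edges of $G$, let $V(E)$ be the set of their endpoints. The components of $L[E]$ correspond to the trees of the forest $(V(E),E)$, so

$$
|E|+\kappa(L[E])=|V(E)|.
$$

Put $g(G)=\sum_{E:\,V(E)=V}b(L[E])$. Then $g(\emptyset)=1$. If some term is nonzero, every tree of $(V,E)$ has an odd number of edges, so $G$ is even. If $G$ is nonempty and even, then $L$ is nonempty and odd, so

$$
\sum_{S\subseteq V}g(G[S])=\sum_E b(L[E])=0.
$$

Thus $g=a$ on forests. By (6), all nonzero terms of $g(G[S])$ have the same sign, whence

$$
|a(G[S])|=\sum_{E:\,V(E)=S}|b(L[E])|.
$$

Sum over the sets $S$ of size $2i$, and apply Theorem 1 and Corollary 3. ∎
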